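\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Crystallization of the bandlimited Coulomb gas]{Crystallization and the zigzag transition\\ for the bandlimited Coulomb gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study almost-Hermitian Coulomb gases at low temperature. The particles occupy a band of height proportional to $\frac1N$, whose rescaled half-height we denote by $a$. We prove that a phase transition takes place exactly at $a=1$. Where $a\le 1$, the gas crystallizes into an equally spaced chain on the axis of the band. Where $1<a\le a_*$, for a universal constant $a_*>1$, it crystallizes into a zigzag whose amplitude solves the Curie-Weiss equation.

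We also find exact ground states for finite $N$, for an almost-circular ensemble and for the almost-Hermitian GUE. The proofs rest on a new sharp inequality for the discriminant of a complex polynomial.
\end{abstract}

\maketitle

\section{Introduction}

An almost-Hermitian ensemble is a planar Coulomb gas of $N$ particles which an external field presses into a band about $\R$ of height of order $\frac1N$. The Gaussian example is due to Fyodorov, Khoruzhenko and Sommers \cite{FKS}. Ameur and Byun \cite{AB} placed it in a general class of bandlimited ensembles, and attached to each point $p$ of the limiting droplet a number $a(p)$, the half-height of the rescaled band. At the determinantal temperature their bulk kernel depends smoothly on $a$, and leads from the sine process to the Ginibre process; see \cite{Am} for recent work on bulk universality. The last remark of \cite{AB} singles out the freezing of these ensembles as unexplored.

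We show that at low temperature the smooth crossover is replaced by a phase transition. Up to $a=1$ the particles make no use of the width of the droplet, and form a lattice on its axis. Past this value the lattice buckles into a zigzag.

\subsubsection*{Notational conventions.}
Macroscopic points are written $\zeta=\xi+i\eta$, and $dA_N$ is Lebesgue measure on $\C^N$ divided by $\pi^N$. The letter $C$ stands for a large positive constant which may change from line to line. For a random variable $U$ we put $\|U\|=(\E U^2)^{1/2}$.

\subsection{Purpose and aims}
Crystallization of the logarithmic gas on a line follows from convexity of the energy in the ordered positions; see Sandier and Serfaty \cite{SS} and Lebl\'e \cite{Le}. In the whole plane, minimality of the triangular lattice was recently established by computer-assisted proofs \cite{OA,MS}. Neither result covers a band. There the energy is not convex, and the optimal pattern changes with the height. Earlier works on freezing in dimensions 1 and 2 \cite{AMR,AR} concern separation and equidistribution, rather than the local pattern.

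The buckling of a confined chain of charges is well known in the physics of ion traps and quantum wires \cite{Du,FDCM,PSBP}. It is studied there by linear stability, Landau expansions, numerics and comparison of trial lattices. Our aim is to prove, for the planar Coulomb interaction, that the straight chain is optimal among \emph{all} configurations until it becomes linearly unstable, and that an exact zigzag then takes over. We know of no earlier proof of either statement.

\subsection{General setup}\label{setup}
We use the normalization of \cite{AB}:
\[
H_N=\sum_{j\ne k}\log\frac1{|\zeta_j-\zeta_k|}+N\sum_{j=1}^NQ_N(\zeta_j),\qquad d\Prob_N^\beta=\tfrac1{Z_N^\beta}e^{-\beta H_N}\,dA_N .
\]
Minimizers of $H_N$ are called Fekete configurations. We consider the potentials
\begin{equation}\label{pot}
Q_N(\xi+i\eta)=V(\xi)+\frac{2N\eta^2}{\rho(\xi)^2}.
\end{equation}
Here $V\in C^2(\R)$ is strictly convex and tends to $+\infty$ at $\pm\infty$, and $\rho$ is continuous and bounded between two positive constants. Let $\sigma$ be the equilibrium density of $V$ on $\R$. The height function of \cite{AB} is
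\[
a(p)=\tfrac\pi2\,\rho(p)\,\sigma(p).
\]

\subsection{The chain and the zigzag}
For $a>0$ let $t=t(a)$ be the largest solution of the Curie-Weiss equation $\tanh t=t/a^2$, and put
\begin{equation}\label{cw}
h(a)=\frac{t}{\pi},\qquad e_0(a)=\frac{t^2}{2a^2}-\log\cosh t ,
\end{equation}
with $h(0)=e_0(0)=0$. Both functions vanish for $a\le1$. As $a\downarrow1$ we have $h(a)\sim\frac1\pi\sqrt{6(a-1)}$ and $e_0(a)\sim-3(a-1)^2$. Our main result says that the gas freezes into copies of the crystal
\[
\{\,l+i(-1)^lh(a)\,;\,l\in\Z\,\}.
\]

\begin{thm}\label{main} (``\emph{Freezing into a chain or a zigzag}'') There are a constant $a_*>1$ and a continuous function $e$ on $[0,\infty)$, both independent of $V$ and $\rho$, with $e=e_0$ on $[0,a_*]$ and $e<0$ on $(1,\infty)$, such that the following holds as $N\to\infty$.
\begin{enumerate}
\item[(i)] The ground state energy satisfies
\[
\min_{\C^N}H_N=\min_{\R^N}H_N+N\int e(a(p))\,\sigma(p)\,dp+o(N).
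\]
\item[(ii)] Let $\{\zeta_j\}_1^N$ be a Fekete configuration, or a sample from $\Prob_N^{\beta_N}$ where $\beta_N\to\infty$ arbitrarily slowly. Label the points by increasing real parts, put $s_j=N\sigma(\xi_j)$, and let
\[
\Delta_j=|s_j(\xi_{j+1}-\xi_j)-1|+s_j|\eta_j+\eta_{j+1}|+\big|s_j|\eta_j|-h(a(\xi_j))\big|.
\]
Then, in probability in the random case,
\begin{equation}\label{defect}
\frac1N\sum_{j<N,\ a(\xi_j)\le a_*}\min\{1,\Delta_j\}\to0 .
\end{equation}
\end{enumerate}
\end{thm}

In particular $e$ is $C^1$ but not $C^2$ at $a=1$, so the transition is of second order. Our argument gives only a small value of $a_*-1$, which we have not computed. Some upper restriction on $a$ is necessary; see Section \ref{crem}.

\subsection{Almost-Hermitian GUE}
This is the case $Q_N=\frac12\xi^2+\frac N{2c^2}\eta^2$, for which $a(p)=c\sqrt{1-p^2/4}$ on $[-2,2]$. For $c\le1$, Theorem \ref{main} gives a straight chain throughout. For $1<c\le a_*$ it gives a zigzag on $|p|<2\sqrt{1-c^{-2}}$ and a straight chain on either side. Below the critical value we can say more.

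\begin{thm}\label{herm} (``\emph{Fekete points for AGUE}'') If $c<1$ and $N\ge N_0(c)$, the only Fekete configuration consists of the zeros of the $N$:th Hermite polynomial, multiplied by $\sqrt{2/N}$. If $c>1$ and $N$ is large, no Fekete configuration is real.
\end{thm}

\subsection{Almost-Circular ensembles}
For the radial potential
\begin{equation}\label{circpot}
Q_N(\zeta)=(1-\tfrac1N)\log|\zeta|+\tfrac N{8a^2}\log^2|\zeta|,
\end{equation}
the droplet is a thin annulus, and the height parameter of \cite{AB} is the constant $a$. Here crystallization is exact.

\begin{thm}\label{circ} (``\emph{Exact ground states}'') Suppose that $0<a\le1$ and $N\ge2$, or that $1<a\le a_*$ and $N$ is even. Then the Fekete configurations for \eqref{circpot} are precisely the rotations of
\[
\big\{\exp\big(\tfrac{2\pi}N(ij+(-1)^jh(a))\big)\big\}_{j=1}^N .
\]
\end{thm}

All of these results depend on the following inequality. Put
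\[
G(u)=\frac{u^2}3+\log\frac{\sinh u}u\le\frac{u^2}2 .
\]

\begin{thm}\label{disc} (``\emph{Discriminant inequality}'') For all nonzero complex numbers $\zeta_1,\dots,\zeta_N$,
\[
\frac{\prod_{j\ne k}|\zeta_j-\zeta_k|}{N^N\prod_j|\zeta_j|^{N-1}}\le\exp\sum_{j=1}^NG\big(\tfrac N2\log|\zeta_j|\big)\le\exp\Big(\frac{N^2}8\sum_{j=1}^N\log^2|\zeta_j|\Big).
\]
\end{thm}

The constant $\frac18$ is sharp for every even $N$. Indeed, for two interlaced regular polygons of radii $e^{\pm t}$ the left side equals $\cosh^N(Nt/2)$. Hadamard's determinant inequality gives the constant $\frac16$, which reaches only $a\le\sqrt3/2$. The classical bound of Remak \cite{Re} is of first order in the differences of the $\log|\zeta_j|$, and so does not detect the threshold.

\subsection{Plan of this paper}
In Section \ref{Sdisc} we prove Theorem \ref{disc}. In Section \ref{Schain} we introduce the microscopic energy and find its minimizers for $a\le1$. In Section \ref{Szig} we treat the zigzag phase and prove Theorem \ref{circ}. Theorems \ref{main} and \ref{herm} are proved in Sections \ref{Sfreeze} and \ref{Sherm}. Section \ref{crem} contains concluding remarks.

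\section{The discriminant inequality}\label{Sdisc}

We build up the discriminant from its $k$-point subsystems, and reweight the points anew for each $k$ so that all of them are equally likely to be chosen. This reweighting is the isotropic position of Barthe \cite{Ba} and Forster \cite{Fo}.

\begin{lem}\label{finite}
Let $n=2K$, let $\theta_1,\dots,\theta_n\in\C$ be distinct modulo $2\pi$, and put $t_l=\im\theta_l$ and $D=\prod_{l\ne m}|2\sin\frac{\theta_l-\theta_m}2|$. Then
\[
\log\frac D{n^n}\le\sum_{l=1}^n\log\frac{\sinh Kt_l}{Kt_l}+\frac{2K^2+1}3\sum_{l=1}^n(\cosh t_l-1).
\]
\end{lem}

\begin{proof}
For $S\subset\{1,\dots,n\}$ let $D(S)$ be the same product taken over $l\ne m$ in $S$. For $\phi\in\R^n$ and $0\le k\le n$ put
\[
F_k(\phi)=\log\sum_{|S|=k}D(S)e^{\sum_{l\in S}\phi_l},\qquad \Phi_k=\inf_\phi\Big(F_k(\phi)-\frac kn\sum_l\phi_l\Big).
\]

\emph{Step 1: second differences.} Let $I_k=\{-\frac{k-1}2,-\frac{k-3}2,\dots,\frac{k-1}2\}$ and $u_s=(e^{\phi_l/2+is\theta_l})_{l=1}^n\in\C^n$. By the formulas of Vandermonde and Cauchy-Binet, the Gram determinant of $(u_s)_{s\in I_k}$ is $e^{F_k(\phi)}$. That of $(u_s)_{s\in I_k\pm1/2}$ is $e^{F_k(\phi\mp t)}$, where $t=(t_l)$. The two sets $I_k\pm\frac12$ have union $I_{k+1}$ and intersection $I_{k-1}$. Gram determinants $\Gamma$ satisfy the Hadamard-Fischer inequality $\Gamma_{I\cup J}\Gamma_{I\cap J}\le\Gamma_I\Gamma_J$ \cite[Section 7.8]{HJ}. Hence
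\begin{equation}\label{wave}
F_{k+1}(\phi)+F_{k-1}(\phi)\le F_k(\phi+t)+F_k(\phi-t),\qquad 1\le k\le n-1.
\end{equation}

The function defining $\Phi_k$ is unchanged when a constant is added to $\phi$. Since all $D(S)$ are positive, it tends to $+\infty$ with $\max\phi-\min\phi$. So it has a minimizer $\phi$. Let $U$ be an $n\times k$ matrix whose columns are an orthonormal basis for the span of the corresponding $(u_s)_{s\in I_k}$. For $w\in\R^n$,
\[
F_k(\phi+w)-F_k(\phi)=\log\det(U^*\operatorname{diag}(e^{w_l})U).
\]
Minimality therefore gives $(UU^*)_{ll}=k/n$ for every $l$. By concavity of $\log\det$ and the arithmetic-geometric mean inequality,
\[
F_k(\phi+t)+F_k(\phi-t)-2F_k(\phi)\le2\log\det(U^*\operatorname{diag}(\cosh t_l)U)\le2k\kappa,
\]
where $\kappa=\log(\frac1n\sum_l\cosh t_l)$. Testing $\Phi_{k\pm1}$ with the same $\phi$ and using \eqref{wave}, we obtain
\begin{equation}\label{second}
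\Phi_{k+1}+\Phi_{k-1}-2\Phi_k\le2k\kappa .
\end{equation}

\emph{Step 2: complements.} Put $\lambda_l=\sum_{m\ne l}\log|2\sin\frac{\theta_l-\theta_m}2|^2$. Then $\sum_l\lambda_l=2\log D$ and $D(S^c)=D\cdot D(S)\,e^{-\sum_{l\in S}\lambda_l}$. It follows that $F_{n-k}(\phi)=\log D+\sum_l\phi_l+F_k(-\phi-\lambda)$, and so
\[
\Phi_{n-k}=\Phi_k+(1-\tfrac{2k}n)\log D.
\]
Thus $T_k=\Phi_k-\frac kn\log D$ satisfies $T_0=0$ and $T_{K+1}=T_{K-1}$, and it obeys \eqref{second}. Multiply that inequality by $k$ when $1\le k<K$ and by $K/2$ when $k=K$, and add. The left side telescopes to $-T_K$, and the right side is $\kappa K(2K^2+1)/3$. That is,
\begin{equation}\label{half}
\log D\le2\Phi_K+\tfrac{2K^2+1}3\,n\kappa .
\end{equation}

\emph{Step 3: the middle level.} Choose $e^{-\phi_l}=\sum_{s\in I_K}e^{-2st_l}=\frac{\sinh Kt_l}{\sinh t_l}\le K\frac{\sinh Kt_l}{Kt_l}$. The Gram matrix of $(u_s)_{s\in I_K}$ then has trace $n$, so its determinant is at most $2^K$. Hence
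\[
2\Phi_K\le n\log2-\sum_l\phi_l\le n\log n+\sum_l\log\frac{\sinh Kt_l}{Kt_l}.
\]
Insert this and $n\kappa\le\sum_l(\cosh t_l-1)$ in \eqref{half}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disc}]
We may assume that the points are distinct. Write $\zeta_l=e^{2\pi iz_l/N}$ and $y_l=\im z_l$. The quotient in the theorem equals
\[
D_N(z)=N^{-N}\prod_{l\ne m}\Big|2\sin\frac{\pi(z_l-z_m)}N\Big|,
\]
and we must show that
\begin{equation}\label{cyl}
\log D_N(z)\le\sum_{l=1}^NG(\pi y_l).
\end{equation}
Let $z'$ consist of the $n=MN$ points $z_l+jN$, $0\le j<M$, with $M$ even. The multiplication formula for the sine gives $D_n(z')=D_N(z)^M$. Apply Lemma \ref{finite} to $\theta=2\pi z'/n$, for which $Kt_l=\pi y_l$. Divide by $M$ and let $M\to\infty$. Since $\frac{2K^2+1}3(\cosh\frac{\pi y}K-1)\to\frac{\pi^2y^2}3$, we obtain \eqref{cyl}. Finally, the product formula for $\sinh$ gives
\begin{equation}\label{slack}
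\tfrac{\pi^2y^2}2-G(\pi y)=\sum_{j\ge1}\Big(\tfrac{y^2}{j^2}-\log\big(1+\tfrac{y^2}{j^2}\big)\Big)\ge y^2-\log(1+y^2)\ge0. \qedhere
\end{equation}
\end{proof}

\section{Generalities about stationary chains}\label{Schain}

\subsection{The microscopic energy}
A \emph{chain} is a stationary random sequence $\omega=(g_l,y_l)_{l\in\Z}$ with $g_l\ge0$, $\E g_0<\infty$ and $\E y_0^2<\infty$. We think of $y_l$ as the height of particle $l$, and of $g_l$ as the horizontal gap to particle $l+1$. Comparing $n$:th neighbours in this way follows the one-dimensional theory \cite{SS,Le}. Put
\[
x_n=\frac{g_0+\dots+g_{n-1}}n,\qquad v_n=\frac{y_n-y_0}n,\qquad \psi(x,v)=-\log(x^2+v^2)+2(x-1).
\]
We also use the convex function $f(t)=t^2/(1+|t|)$. It satisfies $f(s+t)\le2f(s)+2f(t)$, and $f(st)\le\max\{s,s^2\}f(t)$ for $s\ge0$.

\begin{lem}\label{elem} For $x\ge0$, $v\in\R$ and $0<\theta\le1$,
\begin{align}
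\psi(x,v)+v^2&\ge C^{-1}f(x-1)-Cf(v^2),\label{e1}\\
\psi(x,v)&\ge C^{-1}f(x-1)-C\log(1+v^2),\label{e2}\\
\psi(x+\theta(1-x),v)&\le\psi(x,v)+4\theta(f(x-1)+v^2),\label{e3}\\
\psi(x,v)\le\psi(x,0)&\le C_\theta f(x-1)\qquad\text{if }x\ge\theta.\label{e4}
\end{align}
\end{lem}

\begin{proof}
From $x^2+v^2\le(1+x^2)(1+v^2)$ and $\log(1+x^2)\le x$ we get $\psi\ge f(x-1)-3-\log(1+v^2)$. This gives \eqref{e1} and \eqref{e2} for $|v|\ge\frac14$.

Let $|v|\le\frac14$, so that \eqref{e2} follows from \eqref{e1}. The function $\psi(\cdot,\frac14)$ increases and then decreases on $[0,\frac12]$, and it exceeds $\frac17$ at both ends. This settles $x\le\frac12$. For $x\ge\frac12$ we have
\[
\psi(x,v)+v^2\ge\psi(x,0)-6v^2(1-x)_+\ge\tfrac12\psi(x,0)-18v^4,
\]
since $\psi(x,0)\ge(1-x)_+^2$. Also $\psi(x,0)\ge C^{-1}f(x-1)$, and \eqref{e1} follows.

For \eqref{e3}, note that $\partial_x\psi\ge0$ when $x\ge1$, while $\partial_x\psi\le2(1-x)+2v^2$ when $x\le1$. The bound \eqref{e4} is clear.
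\end{proof}

For $m\le\infty$ define
\[
W^m(\omega)=\sum_{n=1}^m\E\psi(x_n,v_n),\qquad S^m(\omega)=\sum_{n=1}^m\E f(x_n-1),
\]
and omit the superscript when $m=\infty$. The energy per particle and its infimum are
\[
W_a(\omega)=W(\omega)+\frac{\pi^2}{2a^2}\E y_0^2,\qquad e(a)=\inf_\omega W_a(\omega),\qquad e(0)=0 .
\]
By \eqref{e2}, $W$ is well defined in $(-\infty,\infty]$. If it is finite, then $S<\infty$, and Jensen's inequality gives $\E g_0=1$. We shall use the bounds
\begin{equation}\label{logsum}
1+(s+t)^2\le(1+2s^2)(1+2t^2),\qquad \sum_{n\ge1}\log(1+t^2/n^2)\le\pi|t| .
\end{equation}
They give $W\ge-C\E|y_0|$. So $e$ is a finite concave function of $a^{-2}$, and is therefore continuous for $a>0$.

A chain is \emph{periodic} if, for some $M$, it is almost surely $M$-periodic with $g_0+\dots+g_{M-1}=M$. A configuration $z$ of $M$ points in $\C/M\Z$, labelled by real parts and with the labels shifted uniformly at random, gives a periodic chain. For it $\E(x_n-1)=0$, and the product formula for the sine gives
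\begin{equation}\label{per}
W=-\tfrac1M\log D_M(z).
\end{equation}
Every periodic chain is a mixture of these. The zigzag $\{l+i(-1)^lh\}$ has $W=-\log\cosh\pi h$. Hence $e\le e_0$, and in particular $e(a)<0$ for $a>1$.

\subsection{Periodic approximation}
For Theorem \ref{herm} we need an error which is proportional to the distance from the lattice.

\begin{lem}\label{approx}
For each $\eps>0$ there is an $m_0(\eps)$ with the following property. Let $m_0(\eps)\le m<\infty$, let $\omega$ be a chain, and put $\calK=S^m(\omega)+\E y_0^2$. Then there is a periodic chain $\omega'$ with positive gaps and with the same law of $y_0$, such that
\[
W(\omega')\le W^m(\omega)+\eps\calK .
\]
Consequently, by \eqref{cyl} and \eqref{per},
\begin{equation}\label{trunc}
W^m(\omega)\ge-\E G(\pi y_0)-\eps\calK .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{e3}, replacing $g_l$ by $g_l+\theta(1-g_l)$ raises $W^m$ by at most $C\theta\calK$, and it does not raise $\calK$. We may thus assume that $g_l\ge\theta$ for a small fixed $\theta$, on which constants may now depend. It suffices to achieve the error $C\calK/k$ for an arbitrary integer $k$.

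Put $b_n=\E f(x_n-1)$, $r_1=k$, $r_{i+1}=2r_i^3$ and $m_0=r_{k+1}$. For one of the numbers $r=r_i$ with $i\le k$ we have $\sum_{r<n\le2r^3}b_n\le\calK/k$. Choose $M\in(r^3,2r^3]$ with $b_M\le\calK/(kr^3)$. Let $\tilde\omega$ be obtained by repeating $(g_l,y_l)_{0\le l<M}$ periodically and shifting uniformly at random. Let $\omega'$ be obtained from $\tilde\omega$ by dividing all gaps by $\lambda=x_M\ge\theta$.

Given $\omega$, the mean of $\tilde x_n$ is $\lambda$. Since $\psi(\lambda,0)\ge0$, it follows that
\begin{align}
\E\psi(x_n',0)&\le\E\psi(\tilde x_n,0)\le C\tilde b_n,\qquad\text{where }\tilde b_n=\E f(\tilde x_n-1)\le b_1,\label{p1}\\
\E\psi(x'_n,v'_n)&\le\E\psi(\tilde x_n,\tilde v_n)+\E\log\frac{\tilde x_n^2+\tilde v_n^2}{\tilde x_n^2+\lambda^2\tilde v_n^2}.\label{p2}
\end{align}
The last logarithm is at most $C(1-\lambda)_+\min\{1,\tilde v_n^2\}\le C(\tilde v_n^2/k+kf(\lambda-1))$.

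\emph{Terms with $n\le r$.} The pair $(0,n)$ of $\tilde\omega$ crosses a junction between two copies with probability $n/M$. By \eqref{e2} and \eqref{e4}, $\E\psi(\tilde x_n,\tilde v_n)\le\E\psi(x_n,v_n)+Cn\calK/M$. So \eqref{p2} gives
\[
W^r(\omega')\le W^r(\omega)+C(r^2\calK/M+\calK/k+rkb_M)\le W^m(\omega)+C\calK/k .
\]
In the last step we also used $W^m-W^r\ge-C\calK/r$.

\emph{Terms with $r<n\le M$.} If a pair crosses a junction, we split it there and use the convexity of $f$. This gives $\tilde b_n\le b_n+\frac2{Mn}\sum_{i\le n}ib_i$. Hence
\[
\sum_{r<n\le M}\tilde b_n\le\frac{\calK}k+2\sum_{i\le M}b_i\,\frac iM\Big(1+\log\frac Mi\Big)\le\frac{C\calK}k ,
\]
as is seen by treating $i\le r$ and $i>r$ separately. Now use \eqref{p1}.

\emph{Terms with $n>M$.} Write $n=jM+s$ with $j\ge1$ and $1\le s\le M$. Then $x_n'-1=\frac sn(x_s'-1)$ and $0\le x_s'\le M/s$. Therefore $x_n'\ge\frac12$ and
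\[
\psi(x_n',0)\le C\frac{s^2}{n^2}(x'_s-1)^2\le\frac{Cs}{j^2M}\,\psi(x_s',0).
\]
These terms contribute at most $C\sum_{s\le M}\frac sM\tilde b_s\le C\calK/k$.
\end{proof}

Letting $m\to\infty$ and then $\eps\to0$, we see that $W\ge-\E G(\pi y_0)$ for every chain. We also see that $e(a)$ is the infimum of $W_a$ over periodic configurations with positive gaps.

\subsection{The straight phase}
Put $q(y)=\E(y_0+y_1)^2$. Let $\mu$ be the spectral measure of $(y_l)$ on $[0,2\pi)$. Since $\sum_{n\ge1}(2-2\cos nk)/n^2=k(2\pi-k)/2$ and $|2\cos\frac k2|\le|\pi-k|$,
\[
\frac{\pi^2}2\E y_0^2-\sum_{n\ge1}\E v_n^2=\frac12\int(\pi-k)^2\,d\mu(k)\ge\frac12q(y).
\]
Consequently
\begin{equation}\label{spec}
W_1(\omega)\ge\tfrac12q(y)+\sum_{n\ge1}\E\big[\psi(x_n,v_n)+v_n^2\big].
\end{equation}

\begin{lem}\label{coer} There is an absolute constant $c_0>0$ such that every chain satisfies
\[
W_1(\omega)\ge c_0\big(S(\omega)+\E f(y_0^2)\big).
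\]
\end{lem}

\begin{proof}
We have $f(v_n^2)\le8n^{-2}(f(y_0^2)+f(y_n^2))$. So \eqref{spec} and \eqref{e1} give $W_1\ge C^{-1}S-C\E f(y_0^2)$. On the other hand, $W\ge-\E G(\pi y_0)$ and \eqref{slack} give $W_1\ge C^{-1}\E f(y_0^2)$. Take a suitable convex combination of the two bounds.
\end{proof}

\section{The zigzag phase}\label{Szig}

We now determine the ground states of the microscopic energy.

\begin{thm}\label{micro} (``\emph{Microscopic crystallization}'') There is an $a_*>1$ such that for $0<a\le a_*$ every chain satisfies $W_a\ge e_0(a)$. Equality holds if and only if, almost surely, $g_l=1$, $y_{l+1}=-y_l$ and $|y_l|=h(a)$ for all $l$.
\end{thm}

For $a\le1$ this follows from $W_a\ge W_1$ and Lemma \ref{coer}. In the rest of the section we take $a>1$ and write $h=h(a)$ and $\delta=\frac{\pi^2}2(1-a^{-2})$, so that $W_a=W_1-\delta\E y_0^2$. We shall split a chain into a part of small amplitude and a part which carries the defects. The first is compared with the zigzag, and the second is controlled by Lemma \ref{coer}.

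\subsection{Small amplitudes}
For a stationary sequence $Y$ put
\[
R(Y)=q(Y)+\E(Y_0^2-h^2)^2 .
\]
We use the elementary facts
\begin{equation}\label{alt}
\|Y_n-(-1)^nY_0\|\le n\sqrt{q(Y)},\qquad (Y_n-Y_0)^2=4Y_0^2+(Y_n+Y_0)(Y_n-3Y_0).
\end{equation}

\begin{lem}\label{small}
Let $\eps$ be smaller than a suitable absolute constant. If $h\le\eps$ and $|Y_l|\le\eps$, then the chain $(1,Y_l)$ has $W_a\ge e_0(a)+\frac14R(Y)$.
\end{lem}

\begin{proof}
We have $\psi(1,v)+v^2=r(v^2)$, where $r(s)=s-\log(1+s)$ is convex and nonnegative. For odd $n$ put $s_n=4h^2/n^2$. The formula $\log\cosh\pi h=\sum_{n\text{ odd}}\log(1+s_n)$, its derivative in $h$, and \eqref{cw} give
\[
\sum_{n\text{ odd}}r(s_n)-\delta h^2=e_0(a),\qquad\sum_{n\text{ odd}}\frac{4r'(s_n)}{n^2}=\delta .
\]
In \eqref{spec} we discard the even $n$, and for odd $n$ we bound $r$ from below by its tangent at $s_n$. For $n=1$ we keep the additional term $\frac14(v_1^2-s_1)^2$. Write $q=q(Y)$. For odd $n$, \eqref{alt} gives $\E v_n^2\ge4n^{-2}\E Y_0^2-q$, and $r'(s_n)\le s_n$. The terms in $\E Y_0^2$ cancel, and we are left with
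\[
W_a\ge e_0(a)+(\tfrac12-Ch^2)q+\tfrac14\E(v_1^2-s_1)^2 .
\]
By \eqref{alt} again, $\E(v_1^2-s_1)^2\ge8\E(Y_0^2-h^2)^2-16\eps^2q$.
\end{proof}

Next we show that a small amplitude interacts only weakly with the gaps.

\begin{lem}\label{cubic}
For each $\lambda>0$ the following holds for all sufficiently small $\eps$. Let $(g_l,Y_l)$ be a chain with $S<\infty$ and $|Y_l|\le\eps$, and let $h\le\eps$. Put $u_n=\frac{(Y_n-Y_0)^2}{n^2+(Y_n-Y_0)^2}$. Then
\[
\Big|\sum_{n\ge1}\E(x_n-1)u_n\Big|\le\lambda\,(S+R(Y)).
\]
\end{lem}

\begin{proof}
Since $\E x_n=1$, we may replace $u_n$ by $w_n=u_n-\bar u_n$. Here $\bar u_n=4h^2/(n^2+4h^2)$ for odd $n$, and $\bar u_n=0$ for even $n$. Let $\tau$ be the shift, and write $R=R(Y)$. The function $s\mapsto s/(n^2+s)$ has Lipschitz constant $n^{-2}$ on $[0,\infty)$. So \eqref{alt} gives
\[
|w_n|\le\frac{4\eps^2}{n^2},\qquad\|w_n\|\le C\Big(\frac1{n^2}+\frac\eps n\Big)\sqrt R,\qquad\|w_n\circ\tau-w_n\|\le\frac{C\eps\sqrt R}{n^2}.
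\]
For the last bound we used $\|(Y_{n+1}-Y_1)+(Y_n-Y_0)\|\le2\sqrt{q(Y)}$. We also need the inequality
\begin{equation}\label{young}
|tw|\le2\kappa f(t)+w^2/\kappa\qquad\text{for }|w|\le\kappa ,
\end{equation}
which is checked separately for $|t|\le1$ and $|t|>1$.

Fix a large integer $k$, assume that $\eps$ is small in terms of $k$, and choose $M\in(k^2,2k^2]$ with $\E f(x_M-1)\le S/k^2$. By \eqref{young} with $\kappa=1/k$, the terms with $n>M$ contribute at most $2S/k+Ck(M^{-3}+\eps^2)R$.

By stationarity, the terms with $n\le M$ add up to $\E(g_0-1)U$, where
\[
U=\sum_{n\le M}\frac1n\sum_{i=0}^{n-1}w_n\circ\tau^{-i}.
\]
Put $\bar U=\frac1M\sum_{i=0}^{M-1}U\circ\tau^{-i}$. Then $|U|\le C\eps^2$, $\|U\|\le C(1+M\eps)\sqrt R$ and $\|U-\bar U\|\le CM\eps\sqrt R$. Moreover
\[
\E(g_0-1)U=\E(x_M-1)U+\E(g_0-1)(U-\bar U).
\]
Apply \eqref{young} with $\kappa=k$ to the first term, and with $\kappa=1/k$ to the second. Altogether, the sum in the lemma is at most $C(S+R)/k+C_k\eps^2R$ in absolute value. Choose first $k$ and then $\eps$.
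\end{proof}

\subsection{Proof of Theorem \ref{micro}}
We use a quadratic partition of unity, as in the localization formulas for nonlocal kinetic energies \cite{LY}. Let $\omega$ be a chain with $W_a(\omega)<\infty$. Fix a small $\eps$ and a large $L$, and assume that $h\le\eps$. The set of \emph{defects} is
\[
\calB=\{\,l\,;\,|y_l|>\eps\ \text{ or }\ \min\{g_{l-1},g_l\}<\tfrac12\,\}.
\]
Put
\[
\chi(l)=\frac\pi2\min\Big\{1,\frac{\log(1+|l|)}{\log L}\Big\},\qquad \varphi_l=\min_{j\in\calB}\chi(l-j),
\]
with $\varphi_l=\frac\pi2$ if $\calB$ is empty. Let
\[
Z_l=y_l\cos\varphi_l,\qquad Y_l=y_l\sin\varphi_l .
\]
Then $y_l^2=Z_l^2+Y_l^2$ and $|Y_l|\le\eps$, while $Z_l=y_l$ on $\calB$. Both $\omega_1=(g_l,Z_l)$ and $\omega_2=(1,Y_l)$ are chains.

\emph{Step 1: splitting one pair.} Write $x=x_n$, $v=v_n$, $b=(Z_n-Z_0)/n$ and $s=(Y_n-Y_0)/n$. Then
\[
v^2=b^2+s^2+\kappa_n,\qquad \kappa_n=2y_0y_n(\cos(\varphi_n-\varphi_0)-1)/n^2 .
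\]
With $u_n=s^2/(1+s^2)$ as in Lemma \ref{cubic}, we claim that
\begin{equation}\label{split}
\psi(x,v)\ge\psi(x,b)+\psi(1,s)+2(x-1)u_n-C\eps f(x-1)-16|\kappa_n| .
\end{equation}
If both $0$ and $n$ lie in $\calB$, then $b=v$ and $s=0$, and this is trivial. Otherwise $nx\ge\frac12$, and $\log t\le t-1$ gives
\[
\psi(x,b)+\psi(1,s)-\psi(x,v)=\log\frac{x^2+b^2+s^2+\kappa_n}{(x^2+b^2)(1+s^2)}\le u_n(x^{-2}-1)+\frac{|\kappa_n|}{x^2+b^2}.
\]
For $x\ge\frac14$, \eqref{split} follows from $u_n\le4\eps^2$ and $x^{-2}-1\le-2(x-1)+Cf(x-1)$.

Let $x<\frac14$. Then $u_nx^{-2}\le4\eps^2/(nx)^2\le16\eps^2$. One of $|y_0|,|y_n|$ is at most $\eps$, and the other is at most $\eps+n|b|$. Hence
\[
\frac{|\kappa_n|}{x^2+b^2}\le\frac{4\eps(\eps+n|b|)}{\frac14+n^2b^2}\le C\eps .
\]
Since now $f(x-1)\ge\frac14$ and $(x-1)u_n\le0$, \eqref{split} holds in this case too.

\emph{Step 2: the cost of the cutoff.} Put $\Lambda=\E[(1+y_0^2)\mathbf 1_{0\in\calB}]$. By the definition of $\calB$,
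\begin{equation}\label{lam}
\Lambda\le C_\eps\big(S+\E f(Z_0^2)\big).
\end{equation}
Since $Z$ vanishes at distance $L$ or more from $\calB$, we have $\E Z_0^2\le CL\Lambda$. Next,
\[
A_L:=\sum_{l\in\Z}\sum_{n\ge1}\frac{(\chi(l+n)-\chi(l))^2}{n^2}\le\frac C{\log^2L}\sum_{0\le l<L}\sum_{n\ge1}\frac{\log^2(1+\frac n{1+l})}{n^2}\le\frac C{\log L}.
\]
We have $|\kappa_n|\le|y_0y_n|(\varphi_n-\varphi_0)^2/n^2$. If neither $0$ nor $n$ is a defect, we use $|y_0y_n|\le\eps^2$ and
\[
(\varphi_n-\varphi_0)^2\le\sum_{j\in\calB}(\chi(n-j)-\chi(-j))^2 .
\]
If exactly one of them is a defect, we use $|\varphi_n-\varphi_0|\le\chi(n)$ and the fact that the other height is at most $\eps$. If both are defects, then $\kappa_n=0$. By stationarity it follows that $\sum_n\E|\kappa_n|\le CA_L\Lambda$.

\emph{Step 3: conclusion.} Take expectations in \eqref{split}, sum over $n$, and use Lemma \ref{cubic}. With $R=R(Y)$ we get
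\[
W_a(\omega)\ge W_1(\omega_1)-\delta\E Z_0^2+W_a(\omega_2)-2\lambda(S+R)-C\eps S-CA_L\Lambda .
\]
Lemmas \ref{coer} and \ref{small} now give
\[
W_a(\omega)-e_0(a)\ge c_0\big(S+\E f(Z_0^2)\big)+\tfrac14R-2\lambda(S+R)-C\eps S-C(A_L+\delta L)\Lambda .
\]
We choose, in this order, $\lambda$ small, $\eps$ small, $L$ large and $a_*-1$ small. In view of \eqref{lam}, we obtain for $1<a\le a_*$ that
\[
W_a(\omega)-e_0(a)\ge\tfrac{c_0}2\big(S+\E f(Z_0^2)\big)+\tfrac18R .
\]
If the left side vanishes, then $g\equiv1$ and $Z\equiv0$. By \eqref{lam} there are no defects, so $Y=y$. Now $R=0$ says that $y_{l+1}=-y_l$ and $|y_l|=h$. The converse follows from \eqref{per}. \qed

\begin{proof}[Proof of Theorem \ref{circ}]
Write $\zeta_l=e^{2\pi iz_l/N}$, and let $\omega$ be the periodic chain given by $z$. By \eqref{per}, $H_N=NW_a(\omega)-N\log N$. Under our assumptions the minimizer in Theorem \ref{micro} is $N$-periodic, and the result follows.
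\end{proof}

\section{Freezing of almost-Hermitian ensembles}\label{Sfreeze}

We now prove Theorem \ref{main}. Constants in this section may depend on $V$ and $\rho$.

\subsection{The real ground state}
Let $\gamma_1<\dots<\gamma_N$ minimize $H_N$ on $\R^N$, and put $d_j=\gamma_{j+1}-\gamma_j$. Then
\begin{equation}\label{EL}
\sum_{k\ne j}\frac2{\gamma_j-\gamma_k}=NV'(\gamma_j).
\end{equation}
We use the following classical facts; see \cite[Chapters III and IV]{ST}. The $\gamma_j$ stay in a fixed compact set, and their empirical measures converge to $\sigma$. The support of $\sigma$ is an interval $[p_-,p_+]$, on which $V'(x)=2\,\mathrm{p.v.}\!\int\frac{\sigma(t)\,dt}{x-t}$ almost everywhere and
\[
\sigma(x)=\frac{\sqrt{(p_+-x)(x-p_-)}}{2\pi^2}\int_{p_-}^{p_+}\frac{V'(x)-V'(t)}{x-t}\frac{dt}{\sqrt{(p_+-t)(t-p_-)}} .
\]
In particular $\sigma$ is continuous on $\R$ and positive on $(p_-,p_+)$.

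\begin{lem}\label{gaps}
We have $d_j\ge1/(CN)$ for all $j$. If $j$ is chosen uniformly at random, then $N\sigma(\gamma_j)d_j\to1$ in probability.
\end{lem}

\begin{proof}
Let $d=d_j$ be the smallest gap. Subtracting two consecutive equations \eqref{EL} gives
\[
CNd\ge\frac2d-\sum_{k\ne j,j+1}\frac d{(\gamma_{j+1}-\gamma_k)(\gamma_j-\gamma_k)}\ge\frac2d-\frac2d\sum_{i=1}^{N-1}\frac1{i(i+1)}=\frac2{Nd}.
\]
This proves the first claim.

Next we square \eqref{EL} and sum over $j$. The terms with three distinct indices cancel, so
\[
\frac1{N^3}\sum_{j\ne k}\frac1{(\gamma_j-\gamma_k)^2}=\frac1{4N}\sum_jV'(\gamma_j)^2\to\frac14\int V'^2\sigma=\frac{\pi^2}3\int\sigma^3 .
\]
The last equality is the well-known identity which says that the cube of the Cauchy transform of $\sigma$ has integral zero over $\R$. Put $t_{j,n}=N(\gamma_{j+n}-\gamma_j)/n$ and $T_n=\frac1N\sum_{j\le N-n}t_{j,n}^{-2}$. We have shown that $\sum_n2T_n/n^2\to\frac{\pi^2}3\int\sigma^3$.

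Now apply the identity
\[
t^{-2}-3s^2+2s^3t=t^{-2}(1-st)^2(1+2st)\ge0
\]
with $s=\sigma(\gamma_j)$ and $t=t_{j,n}$. For fixed $n$, the averages over $j$ of $s^2$ and of $s^3t$ both tend to $\int\sigma^3$, the second as a Riemann sum. Hence $\liminf T_n\ge\int\sigma^3$ for each $n$, which forces $T_1\to\int\sigma^3$. So for $n=1$ the average of the right side of the identity tends to $0$. This gives the second claim.
\end{proof}

\subsection{An expansion of the energy}
Label a configuration by increasing real parts. For $j<k$ put
\[
X_{jk}=\frac{\xi_k-\xi_j}{\gamma_k-\gamma_j},\qquad Y_{jk}=\frac{\eta_k-\eta_j}{\gamma_k-\gamma_j},
\]
and let $B_j=V(\xi_j)-V(\gamma_j)-V'(\gamma_j)(\xi_j-\gamma_j)\ge0$. By \eqref{EL} we have $\sum_{j<k}2(X_{jk}-1)=N\sum_jV'(\gamma_j)(\xi_j-\gamma_j)$. This gives the exact formula
\begin{equation}\label{exact}
\tilde H_N:=H_N(\zeta)-H_N(\gamma)=\sum_{j<k}\psi(X_{jk},Y_{jk})+N\sum_jB_j+\sum_j\frac{2(N\eta_j)^2}{\rho(\xi_j)^2}.
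\end{equation}
By Lemma \ref{gaps},
\begin{equation}\label{Ybd}
|Y_{jk}|\le C\,\frac{|N\eta_j|+|N\eta_k|}{k-j}.
\end{equation}
Combining this with \eqref{e2} and \eqref{logsum}, we obtain
\begin{equation}\label{apriori}
\tilde H_N\ge C^{-1}\sum_{j<k}f(X_{jk}-1)+N\sum_jB_j+C^{-1}\sum_j(N\eta_j)^2-CN .
\end{equation}
We write $I=\int e(a(p))\sigma(p)\,dp$, and note that $2/(\rho\sigma)^2=\pi^2/(2a^2)$.

\begin{lem}\label{upper}
For each $\eps>0$ there is a $\delta>0$ with the following property. For large $N$ there is a configuration $\zeta^*$, with real parts separated by at least $3\delta/N$, such that $\tilde H_N\le N(I+\eps)$ whenever $|\zeta_j-\zeta^*_j|\le\delta/N$ for all $j$.
\end{lem}

\begin{proof}
Take a compact interval in $(p_-,p_+)$ outside of which $a\le1$. By Lemma \ref{approx} and continuity, we can divide it into finitely many intervals $J$, each with a periodic configuration $z$ having positive gaps, such that $W_{a(p)}(z)\le e(a(p))+\eps/2$ for $p\in J$. Let $M$ be the period of $z$, and arrange that $\re z_0=0$.

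Group the gaps $d_j$ lying in $J$ into consecutive blocks of $M$. Call a block good if $\frac12\le N\sigma(\gamma_j)d_j\le2$ throughout it. By Lemma \ref{gaps}, all but $o(N)$ blocks are good. On a good block starting at $j$ we put
\[
\zeta^*_{j+l}=\gamma_j+\frac{\gamma_{j+M}-\gamma_j}M\,z_l,\qquad 0\le l<M .
\]
For all remaining indices we put $\zeta_j^*=\gamma_j$.

For $\zeta^*$, and for its perturbations when $\delta$ is small, we have
\[
|\zeta_j-\gamma_j|\le\frac CN,\qquad X_{jk}\ge C^{-1},\qquad|X_{jk}-1|+|Y_{jk}|\le\frac C{k-j},
\]
with $C$ depending on $\eps$. Hence $N\sum_jB_j=O(1)$ and $|\psi(X_{jk},Y_{jk})|\le C/(k-j)^2$. Lemma \ref{gaps} and dominated convergence in \eqref{exact} give $\limsup\tilde H_N(\zeta^*)/N\le I+\eps/2$. A perturbation changes the term of the pair $(j,k)$ by $O(\delta/(k-j)^2)$, and it changes $\tilde H_N/N$ by $O(\delta)+o(1)$.
\end{proof}

\begin{lem}\label{lower}
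Every sequence of configurations satisfies $\liminf\tilde H_N/N\ge I$. If $\tilde H_N/N\to I$, then \eqref{defect} holds.
\end{lem}

\begin{proof}
We may pass to subsequences and assume that $\tilde H_N\le CN$. Choose $j$ uniformly at random. By \eqref{apriori}, the expectations of $X_{j,j+1}$ and $(N\eta_j)^2$ are bounded, and $\E B_j\to0$. Strict convexity of $V$ then gives $\xi_j-\gamma_j\to0$ in probability. Put
\[
p=\gamma_j,\qquad g_l=X_{j+l,j+l+1},\qquad y_l=N\sigma(\gamma_j)\eta_{j+l},
\]
with $(g_l,y_l)=(1,0)$ when an index is out of range. These variables are tight, so along a subsequence they converge in law to a pair $(p,\omega)$, where $p$ has density $\sigma$.

Replacing $j$ by $j+1$ changes the law of $j$ by $O(1/N)$, and $\gamma_{j+1}-\gamma_j\to0$ in probability. Hence the law of $(p,\omega)$ is invariant under the shift of $\omega$. So for almost every $p$ the conditional law $\omega_p$ is a chain. By Lemma \ref{gaps}, the pairs $(X_{j,j+n},Y_{j,j+n})$ converge jointly in law to $(x_n,v_n)$.

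By \eqref{e2} and \eqref{Ybd}, the pairs with $k-j>m$ contribute at least $-CN/m$ to \eqref{exact}. For each $n\le m$, the negative part of $\psi(X_{j,j+n},Y_{j,j+n})$ is uniformly integrable, since it is at most $C\log(1+Y_{j,j+n}^2)$. We apply Fatou's lemma and let $m\to\infty$, obtaining
\[
\liminf\frac{\tilde H_N}N\ge\int W_{a(p)}(\omega_p)\,\sigma(p)\,dp\ge I .
\]
If equality holds, then $\omega_p$ minimizes $W_{a(p)}$ for almost every $p$. By Theorem \ref{micro}, on the event $a(p)\le a_*$ we then have $g_0=1$, $y_0+y_1=0$ and $|y_0|=h(a(p))$ almost surely. The vector $(\xi_j,s_j(\xi_{j+1}-\xi_j),s_j\eta_j,s_j\eta_{j+1})$ converges in law to $(p,g_0,y_0,y_1)$, and the set $\{a\le a_*\}$ is closed. So \eqref{defect} follows from the portmanteau theorem.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The properties of $e$ were established in Sections \ref{Schain} and \ref{Szig}. Lemmas \ref{upper} and \ref{lower} give (i), and also (ii) for Fekete configurations. For random samples it suffices, by Lemma \ref{lower}, to show that $\Prob_N^{\beta_N}(\tilde H_N>N(I+2\eps))\to0$ for each $\eps>0$.

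On ordered configurations we use the coordinates $\xi_1$, $X_{j,j+1}$ and $N\eta_j$. The Jacobian is $N^{-N}\prod_jd_j\le C^NN^{-2N}$, by the arithmetic-geometric mean inequality. Since $B_1$ grows at least linearly in $|\xi_1|$, the bound \eqref{apriori} gives
\[
\int_{\C^N}e^{-\tilde H_N}\,dA_N\le N!\,C^NN^{-2N}.
\]
On the other hand, Lemma \ref{upper} gives $\int e^{-\beta\tilde H_N}dA_N\ge N!\,(\delta/N)^{2N}e^{-\beta N(I+\eps)}$. For $\beta\ge1$ we conclude that
\[
\Prob_N^\beta\big(\tilde H_N>N(I+2\eps)\big)\le\big(C\delta^{-2}e^{I+2\eps}\big)^Ne^{-\beta\eps N}.
\]
This tends to $0$ when $\beta=\beta_N\to\infty$. \qed

\section{Fekete points for AGUE}\label{Sherm}

We now prove Theorem \ref{herm}. If $c>1$, then $I<0$, and the claim follows from Theorem \ref{main} (i). So let $c<1$.

By a theorem of Stieltjes, the real minimizer $\gamma$ is unique and consists of the rescaled Hermite zeros \cite[Section 6.7]{Sz}. These lie in $(-2,2)$, and they are the zeros of a solution of $u''+\Omega u=0$, where $\Omega(\xi)=N^2(1-\xi^2/4)+N/2$. By Sturm's comparison theorem, $d_j=\pi\,\Omega(\xi)^{-1/2}$ for some $\xi\in[\gamma_j,\gamma_{j+1}]$. This has three consequences:
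\begin{enumerate}
\item[(a)] $Nd_j\ge\pi(1+\frac1{2N})^{-1/2}$ for all $j$;
\item[(b)] $d_{j+1}/d_j\to1$ uniformly for $\gamma_j$ in compact subsets of $(-2,2)$;
\item[(c)] for each $\eps>0$ there is a $p_0<2$ such that, for large $N$, $Nd_j\ge1/\eps$ when $|\gamma_j|\ge p_0$.
\end{enumerate}

Let $\zeta$ be a Fekete configuration and put $T=\sum_j(N\eta_j)^2$. We must show that $T=0$. Below, $C$ is absolute, and the $o$-terms refer to $N\to\infty$ with $\eps$ fixed. Since $\tilde H_N\le0$, the formulas \eqref{exact}, \eqref{Ybd} and \eqref{e2} give
\begin{equation}\label{allT}
\sum_{j<k}\big(f(X_{jk}-1)+Y_{jk}^2\big)\le CT .
\end{equation}

Fix a small $\eps$, an integer $m\ge\max\{m_0(\eps),1/\eps\}$, and numbers $p_0<p_1<p_2<2$ with $p_0$ as in (c). Put
\[
X^\eps_{jk}=X_{jk}+\eps(1-X_{jk}),\qquad g_j=X^\eps_{j,j+1},\qquad y_j=\eta_j/d_j .
\]
There are of order $N$ points $\gamma_j$ in each of the intervals $(-p_2,-p_1)$ and $(p_1,p_2)$. So we can choose $\gamma_{j_1}$ in the first and $\gamma_{j_2}$ in the second, such that the terms $f(g_i-1)+y_i^2$ with $i$ within distance $m$ of $j_1$ or $j_2$ add up to $o(T)$. Let $\ell=j_2-j_1$. Let $\omega$ be the chain obtained by repeating $(g_j,y_j)_{j_1\le j<j_2}$ and shifting uniformly at random.

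We divide the pairs in \eqref{exact} into three classes. Those with $k-j>m$ contribute at least $-CT/m$. Those with $k-j\le m$ which are not contained in $[j_1,j_2)$ contribute at least $-C\eps^2T$, by (c) and \eqref{e2}.

For the remaining pairs we first replace $X_{jk}$ by $X^\eps_{jk}$. By \eqref{e3} and \eqref{allT}, this costs at most $C\eps T$. Let $x$ be the mean of $g_j,\dots,g_{k-1}$, and let $v=(y_k-y_j)/(k-j)$. By (b),
\[
|X^\eps_{jk}-x|\le o(1)\sum_{j\le i<k}|g_i-1|,\qquad|Y_{jk}-v|\le o(1)(|y_j|+|y_k|).
\]
For $x\ge\eps$ we have $|\partial_x\psi|\le C_\eps\min\{1,|x-1|+|v|\}$ and $|\partial_v\psi|\le C_\eps|v|$. Therefore
\[
|\psi(X_{jk}^\eps,Y_{jk})-\psi(x,v)|\le o(1)\Big(\sum_{j\le i<k}f(g_i-1)+y_j^2+y_k^2\Big),
\]
and these errors add up to $o(T)$. The pairs of $\omega$ which cross a junction contribute $o(T)$ to $\ell W^m(\omega)$ and to $\ell S^m(\omega)$, by the choice of $j_1$ and $j_2$. Altogether,
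\[
\sum_{j<k}\psi(X_{jk},Y_{jk})\ge\ell W^m(\omega)-C\eps T-o(T),\qquad \ell\big(S^m(\omega)+\E y_0^2\big)\le CT+o(T).
\]
By (a), $\ell\,\E G(\pi y_0)\le\frac{\pi^2}2\sum y_j^2\le(\frac12+o(1))T$. So \eqref{trunc} and \eqref{exact} give
\[
0\ge\tilde H_N\ge\Big(\frac1{2c^2}-\frac12-C\eps-o(1)\Big)T .
\]
For small $\eps$ and large $N$ the bracket is positive, and hence $T=0$. \qed

\section{Concluding remarks}\label{crem}

\subsection{Wider bands}
The zigzag cannot be optimal for all $a$. As $a\to\infty$ we have $e_0(a)=-\frac12a^2+O(1)$. By \eqref{per}, the chain of period three with unit gaps and heights $-y,0,y$ has $W_a=\frac{\pi^2y^2}{3a^2}-\frac{8\pi y}9+O(1)$ for large $y$. Taking $\pi y=\frac43a^2$ gives $e(a)\le-\frac{16}{27}a^2+O(1)$, which is smaller. Numerical studies of related interactions \cite{PSBP} suggest a sequence of further transitions, to crystals with more and more rows. We do not know the largest admissible $a_*$.

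\subsection{The critical window for AGUE}
By Theorem \ref{main}, leaving the real line lowers the ground state energy of AGUE by $N|I|+o(N)$, where $|I|\sim\frac{32\sqrt2}{5\pi}(c-1)^{5/2}$ as $c\downarrow1$. Theorem \ref{herm} leaves open the exact value of $c$, for given $N$, at which the Hermite zeros cease to be optimal.

\subsection{Other potentials}
Theorem \ref{micro} does not involve $V$. Convexity of $V$ enters only in Section \ref{Sfreeze}, through the form of $\sigma$ and the terms $B_j$. We expect Theorem \ref{main} to hold without it, and also in the bulk of the almost-Hermitian LUE of \cite{AB}, but we have not proved this.

\end{document}
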